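\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}{Notation}

\title{Non-conservation of dimension: the measures reachable from a point under divergence-free Sobolev velocities}
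\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $d\geq2$ and $d<p<\infty$, we determine all the measures into which a point mass in $\RR^d$ can be advected by a divergence-free $W^{1,p}$ velocity. A probability measure with compact support $K$ can be reached if and only if $\log\dist(\cdot,K)$ is locally in $L^p$. The least cost of reaching it is comparable to a scale-normalised $L^p$ norm of this function. The velocity can be taken compactly supported, uniformly continuous, and smooth outside a sequence of points of space-time.

We also find the exact integral test for the Hausdorff gauges that the support can attain. Every admissible gauge, and every dimension $h\in(0,d]$, is attained with a velocity that is smooth except at one point. This completes the passive scalar theorem of Fefferman, Pooley and Rodrigo, who constructed a planar example for each $h\in(1,2]$.
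\end{abstract}

\section{Introduction}

A distribution of mass $\omega$ carried by an incompressible velocity $u:[0,1]\times\RR^d\to\RR^d$, $d\geq 2$, evolves according to
\begin{equation}\label{eqCont}
\partial_t\omega+\nabla\cdot(\omega u)=0,\qquad \nabla\cdot u=0.
\end{equation}
The trajectories of $u$ are the solutions of
\begin{equation}\label{eqODE}
\frac{\mathrm d}{\mathrm dt}X_t(a)=u(t,X_t(a)),\qquad X_0(a)=a.
\end{equation}
When $u$ is Lipschitz, the maps $X_t$ are bi-Lipschitz and the dimension of $\supp\omega(t)$ is constant. When $u\in L^1(0,1;W^{1,p})$, the theory of DiPerna and Lions \cite{DL} still provides a unique measure-preserving flow. That flow is defined only almost everywhere, so it does not determine the motion of a singular measure.

Dimension can indeed change in this class. Alberti, Crippa and Mazzucato \cite{ACM} found a planar flow, of class $W^{1,p}$ for all $p<\infty$, that shrinks a segment to a point and expands it again. Fefferman, Pooley and Rodrigo \cite{FPR} proved that for each $h\in(1,2]$ a uniformly continuous planar velocity advects $\delta_0$ to a measure whose support has Hausdorff dimension $h$ at all positive times. Their velocities lie in $L^1(0,1;W^{1,p})$ for all $p<\infty$. They are locally Lipschitz off the point $(t,x)=(0,0)$ when $h<2$, and off the line $x=0$ when $h=2$. The supports are particular self-similar sets, or unions of such sets.

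Later work has mostly concerned non-uniqueness on sets of positive measure. For $p>d$ almost every trajectory is unique, as shown by Caravenna and Crippa \cite{CC} and by Bru\`e, Colombo and De Lellis \cite{BCD}. For $p<d$ this fails \cite{BCD}, and Kumar \cite{Ku} gave a continuous $W^{1,p}$ velocity that spreads a Cantor set over a whole cube. Colombo and Kumar \cite{CK} obtained the same effect with any non-Osgood modulus of continuity in place of the Sobolev bound. Thus for $p>d$ a point can grow into certain fractals of full dimension, but cannot acquire positive volume. We ask exactly which measures it can become.

The answer depends only on the support, and is an $L^p$ form of the Beurling--Carleson condition from function theory \cite{Ca}. Its necessity is proved in Section \ref{secNec}. This is a short application of the method of Crippa and De Lellis \cite{CD}, with the one-sided maximal function inequality used in \cite{CC,BCD}. Most of the paper is devoted to sufficiency, where the set has no self-similarity, separation or topological structure to work with.

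In Section \ref{secRoute} we show that $\varepsilon$-separated small balls can be rearranged in any way, each moving by translation, with Lipschitz constant $O(|\log\varepsilon|)$. This combines the Peano snake of \cite{ACM} with the permutation networks of Bene\v s \cite{Be}; the related problem of un-mixing a set was studied by Yao and Zlato\v s \cite{YZ}. In Section \ref{secCantor} we apply this to Cantor sets. As in \cite{Ku} the pieces of the set move rigidly, and as in \cite{FPR,CK} many scales move at once. In Section \ref{secCut} we show that Sobolev flows can cut and paste cubes exactly, by pinching faces to points in the spirit of \cite{ACM}. Section \ref{secGeneral} treats general sets. Its main step is to perform permutations on many scales simultaneously, so that their costs add in $\ell^p$ rather than in $\ell^1$. This is what makes the sufficient condition match the necessary one.

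\medskip
We now state the results. The notion of solution is that of \cite{FPR}, and all measures are non-negative.

\begin{definition}\label{defAdv}
Let $u\in L^1(0,1;C_b(\RR^d;\RR^d))$ be weakly divergence free. A narrowly continuous family of Borel probability measures $\omega(t)$ is \emph{weakly advected} by $u$ if
\[
\int\phi(1,\cdot)\dd\omega(1)-\int\phi(0,\cdot)\dd\omega(0)=\int_0^1\!\!\int(\partial_t\phi+u\cdot\nabla\phi)\dd\omega(t)\dd t
\]
for all $\phi\in C_c^\infty([0,1]\times\RR^d)$. We then say that $u$ \emph{takes} $\omega(0)$ to $\omega(1)$.
\end{definition}

For $p>d$ this applies to every divergence-free $u\in L^1(0,1;W^{1,p}(\RR^d))$. If $\omega(0)=\delta_0$, then $\omega(1)$ has compact support. For a compact set $K$ put
\[
\Lambda_p(K)=\Big\|\log_+\frac{\diam K}{\dist(\cdot,K)}\Big\|_{L^p(\RR^d)},
\]
with $\Lambda_p(K)=0$ if $K$ is a point. This is finite exactly when $\log\dist(\cdot,K)\in L^p_{\mathrm{loc}}(\RR^d)$.

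\begin{theorem}\label{thmMain}
Let $2\leq d<p<\infty$, and let $\mu$ be a probability measure on $\RR^d$ with compact support $K$. Some divergence-free $u\in L^1(0,1;W^{1,p})$ takes $\delta_0$ to $\mu$ if and only if $\Lambda_p(K)<\infty$. The infimum over all such $u$ satisfies
\begin{equation}\label{eqCost}
C^{-1}\Lambda_p(K)\leq\inf_u\int_0^1\|\nabla u(t)\|_{L^p}\dd t\leq C\Lambda_p(K),\qquad C=C(d,p).
\end{equation}
If $\Lambda_p(K)<\infty$, then $u$ and the advected family $\omega$ can be chosen so that:
\begin{enumerate}
\item $u$ is compactly supported and uniformly continuous, and $u\in C([0,1];W^{1,q})$ for every $q\in(d,\infty)$ with $\Lambda_q(K)<\infty$;
\item $u$ is $C^\infty$ outside a countable subset of $[0,1]\times\RR^d$ that can accumulate only at $(0,0)$;
\item for each $t>0$, $\omega(t)$ is the image of $\mu$ under a volume-preserving diffeomorphism defined on an open set of full $\mu$-measure.
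\end{enumerate}
\end{theorem}

By the last property, the dimension of the measure $\omega(t)$ equals that of $\mu$ for all $t>0$. Singularities at positive times cannot always be avoided. If $K$ is a sphere and $u$ is smooth for $t>0$, then $\supp\omega(t)$ encloses a fixed volume and cannot shrink to a point. However, if only the size of the support is prescribed, one singular point is enough.

A \emph{gauge} is a continuous increasing function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$ and $\varphi(r)/r^d$ non-increasing. We write $\cH^\varphi$ for the corresponding Hausdorff measure.

\begin{theorem}\label{thmGauge}
Let $2\leq d<p<\infty$ and let $\varphi$ be a gauge. Some divergence-free $u\in L^1(0,1;W^{1,p})$ takes $\delta_0$ to a measure whose support has positive $\cH^\varphi$-measure if and only if
\begin{equation}\label{eqGauge}
\int_0^1\frac{r^d}{\varphi(r)}\,|\log r|^{p-1}\,\frac{\mathrm dr}{r}<\infty.
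\end{equation}
In that case $u$ can be chosen compactly supported, in $C([0,1];W^{1,p})$, and $C^\infty$ except at $(0,0)$, with $\cH^\varphi(\supp\omega(t))>0$ for all $t>0$.
\end{theorem}

For example, a gauge equal to $r^d|\log r|^\beta$ for small $r$ is attained exactly when $\beta>p$. For Hausdorff dimension we obtain the following strengthening of the passive scalar theorems of \cite{FPR}.

\begin{theorem}\label{thmDim}
Let $d\geq2$ and $h\in(0,d]$. There is a compactly supported divergence-free velocity, in $C([0,1];W^{1,p})$ for every $p<\infty$ and $C^\infty$ except at $(0,0)$, that weakly advects a family $\omega$ with $\omega(0)=\delta_0$ and $\dim_H\supp\omega(t)=h$ for all $t>0$.
\end{theorem}

For $p\leq d$ there is no condition on $K$. This follows from a variant of Kumar's construction, which we record in the appendix for completeness.

Throughout, $c$ and $C$ denote positive constants that depend only on $d$ unless stated otherwise, and $C_p$ may also depend on $p$.

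\section{A quantity that stays finite}\label{secNec}

The following estimate replaces conservation of dimension.

\begin{proposition}\label{propNec}
Let $d<p<\infty$, and let a divergence-free $u\in L^1(0,1;W^{1,p})$ take a measure with support $K_0$ to a measure with support $K_1$. Then for every $R>0$,
\[
\Big\|\log_+\frac{R}{\dist(\cdot,K_1)}\Big\|_{L^p}\leq\Big\|\log_+\frac{R}{\dist(\cdot,K_0)}\Big\|_{L^p}+C_p\int_0^1\|\nabla u(t)\|_{L^p}\dd t.
\]
If $K_0$ is a point, then also $(\diam K_1)^{d/p}\leq C_p\int_0^1\|\nabla u(t)\|_{L^p}\dd t$.
\end{proposition}

\begin{proof}
By the superposition principle \cite[Theorem 3.4]{AC}, there is a probability measure on the absolutely continuous trajectories $\gamma$ of $u$ under which $\gamma(t)$ has law $\omega(t)$ for each $t$. Hence the endpoints $\gamma(1)$ of trajectories with $\gamma(0)\in K_0$ include a dense subset of $K_1$.

Fix $q\in(d,p)$ and let $\mathcal M$ be the Hardy--Littlewood maximal operator. Morrey's inequality on $B(x,|x-y|)$ gives, for almost every $t$ and \emph{all} $x\neq y$,
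\[
|u(t,x)-u(t,y)|\leq g(t,x)|x-y|,\qquad g=C_p(\mathcal M|\nabla u|^q)^{1/q}.
\]
The maximal theorem gives $\|g(t)\|_{L^p}\leq C_p\|\nabla u(t)\|_{L^p}$.

Let $Y_t$ be the DiPerna--Lions flow of $u$ with $Y_1=\mathrm{Id}$. Each $Y_t$ preserves Lebesgue measure, and $t\mapsto Y_t(x)$ is a trajectory for almost every $x$. So $G(x)=\int_0^1g(t,Y_t(x))\dd t$ satisfies $\|G\|_{L^p}\leq C_p\int_0^1\|\nabla u\|_{L^p}\dd t$. By Gronwall's lemma, for almost every $x$ and every trajectory $\gamma$,
\[
|Y_0(x)-\gamma(0)|\leq e^{G(x)}|x-\gamma(1)|.
\]
It follows that $\dist(Y_0(x),K_0)\leq e^{G(x)}\dist(x,K_1)$. Taking logarithms and then $L^p$ norms proves the first claim.

For the second, the distance $\delta(t)$ between two trajectories satisfies $|\delta'|\leq C_p\|\nabla u\|_{L^p}\,\delta^{1-d/p}$ by Morrey's inequality. Integrate this from $\delta(0)=0$.
\end{proof}

Take $K_0=\{0\}$ and $R=\diam K_1$. Since $\|\log_+(R/|x|)\|_{L^p}=C_pR^{d/p}$, we obtain the lower bound in \eqref{eqCost}, and with it the necessity in Theorem \ref{thmMain}.

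The necessity in Theorem \ref{thmGauge} also follows. Suppose that $\cH^\varphi(K_1)>0$. A maximal $r/2$-separated subset of $K_1$ yields a cover by sets of diameter $r$, so for small $r$ it has at least $c'/\varphi(r)$ points, with $c'>0$ independent of $r$. Thus $|\{\dist(\cdot,K_1)<r\}|\geq cc'r^d/\varphi(r)$. Now \eqref{eqGauge} follows from
\[
p\int_0^1|\{\dist(\cdot,K_1)<r\}|\,|\log r|^{p-1}\frac{\mathrm dr}r=\Big\|\log_+\frac1{\dist(\cdot,K_1)}\Big\|_{L^p}^p<\infty.
\]

\section{Rearranging small balls}\label{secRoute}

\subsection{Notation and two classes of velocities}

\begin{definition}
A velocity on $[0,T]\times\RR^d$ is \emph{regular} if it is divergence free, compactly supported, and $C^\infty$ on each closed slab of some finite partition of $[0,T]$. It \emph{carries} a set $A$ if each of its trajectory maps $X_t$ restricts to a translation on $A$.

A velocity on $\RR\times\RR^d$ is \emph{tame} if it is divergence free, has compact support in $[0,1]\times\RR^d$, is $C^\infty$ outside a finite set of points, and lies in $C(\RR;W^{1,q})$ for all $q<\infty$.

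In both cases we write $[u]_p=\sup_t\|\nabla u(t)\|_{L^p}$.
\end{definition}

A regular velocity on $[0,1]$ becomes tame and $C^\infty$ after a change of time that pauses at the partition points. This can be done so that $[u]_p$ at most doubles, and we do it without further comment.

For tame $u$, let $\Omega_u$ be the open set of initial points whose trajectories miss the singular points. On $\Omega_u$ trajectories are unique, and $X_t$ is a volume-preserving diffeomorphism onto its image. The complement of $\Omega_u$ is null. Indeed, the points whose trajectories first meet the singular set at $(t_0,x_0)$ are mapped into $B(x_0,O(t_0-t))$ at every time $t<t_0$, with their volume preserved. If $\nu(\Omega_u)=1$, then the push-forward $X_t\#\nu$ is weakly advected by $u$, by the chain rule.

As in \cite{FPR}, we shall contract a measure to the origin and then reverse time.

\begin{lemma}\label{lemConcat}
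For $j\geq0$ let $u_j$ be a tame velocity taking $\mu_j$ to $\mu_{j+1}$. Suppose that $u_j(t)$ and $\mu_j$ are supported in $B(0,R_j)$, where $R_j\to0$, and that $j^2[u_j]_p\to0$ for some $p>d$. Run the $u_j$ on consecutive intervals of lengths $1/((j+1)(j+2))$, and then reverse time.

The resulting velocity $u$ is compactly supported, uniformly continuous, lies in $C([0,1];W^{1,p})$, and takes $\delta_0$ to $\mu_0$. It is smooth except at $(0,0)$ and at the singular points inherited from the $u_j$. Also $\int_0^1\|\nabla u\|_{L^p}\dd t\leq\sum_j[u_j]_p$.
\end{lemma}

\begin{proof}
As $t\to0$ we have $\|\nabla u(t)\|_{L^p}\to0$, and the supports of $u(t)$ and $\omega(t)$ shrink to the origin. This gives the regularity, by the inequalities of Poincar\'e and Morrey. The identity in Definition \ref{defAdv} is preserved by concatenation and time reversal, so it holds on $[t,1]$ for each $t>0$. Let $t\to0$.
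\end{proof}

We also need the usual divergence-free cutoff.

\begin{notation}
For a smooth divergence-free field $f$ and a smooth function $\chi$ on $\RR^d$, let
\[
A_{jk}(x)=\int_0^1s^{d-2}\big(f_j(sx)x_k-f_k(sx)x_j\big)\dd s,\qquad(\cC_\chi f)_j=\sum_k\partial_k(\chi A_{jk}).
\]
\end{notation}

The matrix $A$ is antisymmetric and $\sum_k\partial_kA_{jk}=f_j$. Hence $\cC_\chi f=\chi f+A\nabla\chi$, and this field is divergence free. If $\chi$ is a standard cutoff, equal to $1$ on $B(0,\rho)$ and supported in $B(0,2\rho)$, then
\begin{equation}\label{eqCutoff}
\|\nabla\cC_\chi f\|_{L^\infty}\leq C\sup_{B(0,2\rho)}\big(\rho^{-1}|f|+|\nabla f|\big).
\end{equation}

\subsection{Following approximate trajectories}

\begin{lemma}\label{lemSteer}
Let $L\geq1$ and $T\in\NN$. Let $w$ be regular on $[0,T]$ with $|\nabla w|\leq L$, and put $\Phi_j=X_{j+1}\circ X_j^{-1}$. For $j=0,\dots,T$ let $(a_i^j)_{i\in I}$ be a finite $\varepsilon$-separated family, and suppose that
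\[
|\Phi_j(a_i^j)-a_i^{j+1}|\leq L\varepsilon\qquad(0\leq j<T).
\]
Then there are piecewise smooth paths $z_i$ and regular velocities $f_i$ such that:
\begin{enumerate}
\item $z_i(j)=a_i^j$, $|\dot z_i-w(t,z_i)|\leq C\varepsilon$, and $|\nabla f_i|\leq C$;
\item for each $t$ the balls $B(z_i(t),2c\varepsilon)$ are disjoint, $f_i(t)$ is supported in the $i$th ball, and $w+f_i=\dot z_i$ on $B(z_i(t),c\varepsilon)$.
\end{enumerate}
Here $c\leq1/4$ and $C$ depend only on $d$ and $L$.
\end{lemma}

\begin{proof}
We may take $\varepsilon=1$ and $T=1$. Put $a_i=a_i^0$ and $b_i=\Phi_0^{-1}(a_i^1)$. Both families are $e^{-L}$-separated, and $|a_i-b_i|\leq Le^L$. We choose points $m_i\in B(a_i,1)$ one at a time, and let $y_i$ be the piecewise affine path through $a_i,m_i,b_i$ at times $0,\frac12,1$.

Each path stays within a bounded distance of its starting point. So only boundedly many earlier paths $y_l$ can come within distance $1$ of $y_i$. For such an $l$, the difference $y_i-y_l$ runs along the two segments joining $m_i-m_l$ to $a_i-a_l$ and to $b_i-b_l$. The last two points have norm at least $e^{-L}$. If one of the segments meets a small ball $B(0,\delta)$, then $m_i-m_l$ lies in a cone of aperture $O(\delta)$ with vertex at the other end of that segment. This excludes a set of $m_i$ of measure $O(\delta^{d-1})$. Since $d\geq2$, for some $\delta=\delta(d,L)\in(0,1)$ we can keep the points $y_i(t)$ $\delta$-separated at all times.

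Set $z_i(t)=X_t(y_i(t))$ and $4c=e^{-L}\delta$. These points are $4c$-separated, and $\dot z_i-w(t,z_i)=\nabla X_t\,\dot y_i$ is bounded. Let $f_i(t)$ be the divergence-free cutoff of $\dot z_i-w(t,\cdot)$, centred at $z_i(t)$ with $\rho=c$, and apply \eqref{eqCutoff}.
\end{proof}

In particular, a lattice of rigid balls can be made to float in any Lipschitz flow, however much that flow stretches. The use of Hall's theorem below goes back to Lax \cite{La}.

\begin{corollary}\label{corFloat}
There are $c_1\leq1/4$ and $C$, depending only on $d$, with the following property. Let $w$ be regular on $[0,1]$ with $|\nabla w|\leq L$, where $L\geq1$. Let $a_i$ be finitely many distinct points of a translate of $\rho\ZZ^d$. Then there are paths $z_i$ with $z_i(0)=a_i$ and regular velocities $f_i$ with $|\nabla f_i|\leq CL$ that satisfy part 2 of Lemma \ref{lemSteer} with $c\varepsilon=c_1\rho$. Moreover
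\begin{equation}\label{eqDrift}
B(z_i(t),2c_1\rho)\subset X_t\big(B(a_i,Ce^{2L}\rho)\big).
\end{equation}
\end{corollary}

\begin{proof}
Stretch time by the factor $T=\lceil L\rceil$, so that $|\nabla w|\leq1$. Consider the cubes of side $\rho$ centred at the lattice points. Since $\Phi_j$ preserves volume, the images of any $n$ of these cubes meet at least $n$ of them. Given distinct lattice points $a_i^j$, Hall's marriage theorem therefore provides distinct lattice points $a_i^{j+1}$ with $|\Phi_j(a_i^j)-a_i^{j+1}|\leq2\sqrt d\,\rho$. Apply Lemma \ref{lemSteer} with the constant $2\sqrt d$, and return to the original time. Then $|\dot z_i-w(t,z_i)|\leq CL\rho$, so $X_t^{-1}(z_i(t))$ has speed at most $CLe^L\rho$. As $X_t^{-1}$ is $e^L$-Lipschitz, \eqref{eqDrift} follows.
\end{proof}

\subsection{A hyperbolic flow folded into a square}

Let $D(x_1,x_2)=(5x_1,x_2/5)$. The next lemma reproduces the iterates of $D$ inside a bounded region. It is a version of the Peano snake of \cite{ACM}. We include a proof because we need control of the parametrisation.

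\begin{lemma}\label{lemSnake}
There is a velocity $w$ on $[0,\infty)\times\RR^2$, regular on bounded time intervals and supported in a fixed ball, with $|\nabla w|\leq C$, such that the maps $\Gamma_j=X_j\circ D^{-j}$, $j\geq0$, satisfy
\begin{equation}\label{eqSnake}
c\min(|x-y|,5^{-j})\leq|\Gamma_j(x)-\Gamma_j(y)|\leq C|x-y|
\end{equation}
for $x,y\in[0,5^j]\times[0,5^{-j}]$.
\end{lemma}

We use two classical facts. By Moser's argument \cite{Mo}, if $J$ is a smooth positive function on a connected open set $U$, and $J-1$ has compact support and integral zero, then $J$ is the Jacobian of a compactly supported diffeomorphism of $U$. By Smale's theorem \cite{Sm} together with Moser's argument, every compactly supported area-preserving diffeomorphism of an open square is the time-one map of a smooth divergence-free velocity compactly supported in that square.

\begin{proof}
For some small $a>0$ we construct maps $\Gamma_j$ on $[0,5^j]\times[-a5^{-j},a5^{-j}]$ satisfying \eqref{eqSnake}, with $\Gamma_0$ a translation, and a velocity for which $\Phi_j\circ\Gamma_j=\Gamma_{j+1}\circ D$. A fixed translation and dilation then give the lemma.

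\emph{Three patterns.} Let $S=[0,1]^2$ and $\gamma_0(s)=(s,\frac12)$. Let $\gamma_1:[0,1]\to S$ be a smooth embedded arc from $(0,\frac12)$ to $(\frac12,1)$ that meets $\partial S$ only at its ends, is a unit-speed segment normal to $\partial S$ near each end, and divides $S$ into two parts of equal area. Let $\gamma_2$ be its reflection in the line $x_2=\frac12$. Extend each arc to an area-preserving embedding $g_i:[0,1]\times[-a,a]\to S$ by
\[
g_i(s,y)=\gamma_i(s)+\tau n_i(s),\qquad|\gamma_i'(s)|\big(\tau-\tfrac12\kappa_i(s)\tau^2\big)=y.
\]
Here $n_i$ is the left unit normal, $\kappa_i$ is the curvature, and $\tau$ is the small root. Near $s=0$ and $s=1$, the map $g_i$ is a rigid motion.

\emph{Refinement.} Divide $S$ into 25 equal squares. Starting from the middle square of the left column, each of the sequences of compass moves
\[
\mathrm{S^2E\,N^3W\,N\,E^2S^4E^2N\,W\,N^3E\,S^2},\qquad\mathrm{N^2E\,S^3W\,S\,E^4N^4W\,S^3W\,N^3}
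\]
visits every square once. The first ends at the middle of the right column, and the second at the middle of the top row. Use them for $i=0$ and $i=1$ respectively, and use the reflection of the second for $i=2$. In each small square place the rotated and scaled copy of $g_0$, $g_1$ or $g_2$ that joins its entry side to its exit side. These copies form a smooth area-preserving embedding $\hat g_i:[0,5]\times[-a/5,a/5]\to S$. Its central arc has the same ends as $\gamma_i$. That arc bisects the area of $S$, because it bisects each small square.

\emph{Deforming $g_i$ into $\hat g_i\circ D$.} Let $H$ be the time-one map of the velocity whose stream function is a multiple of $x_1x_2\chi(|x|)$, with $\chi$ a cutoff of small support and the multiple chosen so that $H=D$ near $0$. This map preserves both axes and each quadrant. Let $H_i$ consist of a copy of $H$ at each end of $\gamma_i$, with its first axis along the arc. Then $H_i$ preserves $S$ and the image of $\gamma_i$.

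The map $\hat g_i\circ D\circ(H_i\circ g_i)^{-1}$ is an area-preserving diffeomorphism between neighbourhoods in $S$ of the two central arcs, and it is the identity near their ends. By the smooth Schoenflies theorem and uniqueness of tubular neighbourhoods, it agrees near $\gamma_i$ with a diffeomorphism $F_i$ of $S$ that is the identity near $\partial S$. Both arcs bisect $S$, so $\det\nabla F_i-1$ has integral zero on each side of $\gamma_i$. By the first fact above, we can make $F_i$ area preserving without changing it near $\partial S\cup\gamma_i$. After decreasing $a$ we have
\begin{equation}\label{eqModel}
F_i\circ H_i\circ g_i=\hat g_i\circ D\quad\text{on }[0,1]\times[-a,a].
\end{equation}
By the second fact, $F_i$ is the time-one map of a regular velocity supported inside $S$.

\emph{Iteration.} Put $\Gamma_0=g_0$, and obtain $\Gamma_{j+1}$ from $\Gamma_j$ by replacing each copy of $g_i$ with a copy of $\hat g_i$. Thus $\Gamma_j$ is a chain of $25^j$ copies of the $g_i$, one in each square of side $5^{-j}$. During $[j,j+\frac12]$ apply a scaled copy of $H$ at every junction of the chain and at its two ends. During $[j+\frac12,j+1]$ apply the appropriate scaled copy of $F_i$ in every square. In each phase the copies have disjoint supports, so $|\nabla w|\leq C$. By \eqref{eqModel}, $\Phi_j\circ\Gamma_j=\Gamma_{j+1}\circ D$.

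Up to similarity, the restriction of $\Gamma_j$ to one link or to two consecutive links is one of finitely many smooth embeddings. It is therefore uniformly bi-Lipschitz. Each link is at distance at least $c5^{-j}$ from all squares other than its own and its neighbours in the chain. These two observations give \eqref{eqSnake}.
\end{proof}

\subsection{Arbitrary rearrangements}

\begin{proposition}\label{propRoute}
There are $c_0\leq1/2$ and $C_0\geq d$, depending only on $d$, with the following property. Let $0<\varepsilon\leq\ell$, and let $(a_i)_{i\in I}$ and $(b_i)_{i\in I}$ be $\varepsilon$-separated families in $[-\ell/2,\ell/2]^d$. Then some regular velocity $u$ on $[0,1]$, supported in $B(0,C_0\ell)$, carries each $B(a_i,c_0\varepsilon)$ to $B(b_i,c_0\varepsilon)$ and satisfies
\[
|\nabla u|\leq C\log(2\ell/\varepsilon).
\]
\end{proposition}

\begin{proof}
We first recall the factorisation behind the Bene\v s network \cite{Be}. Any permutation of a finite product $A\times B$ is a composition of three permutations that alter only the $A$, $B$ and $A$ coordinate respectively. To see this, join the old and new $B$-coordinates of each element by an edge. The resulting bipartite multigraph is $|A|$-regular, so by K\"onig's theorem its edges can be properly coloured by $A$. Now replace the $A$-coordinate of each element by its colour, then correct the $B$-coordinate, and then correct the $A$-coordinate. By induction, any permutation of a product of $n$ sets is a composition of permutations that alter only the coordinates $1,2,\dots,n,\dots,2,1$ in turn.

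After scaling and translating, the points lie in $[0,1]^d$. Let $\delta=5^{-n}$, with $n$ minimal such that $\sqrt d\,\delta<\varepsilon$. It suffices to meet the hypotheses of Lemma \ref{lemSteer} with separation $c\delta$, with $L\leq C$ and $T\leq Cn$, and with $a_i^0=a_i$ and $a_i^T=b_i$, all inside a fixed ball. We then compress $w+\sum_if_i$ into unit time.

In the first and last steps take $w=0$, and move between the given points and distinct nearby points of the lattice $\delta\{0,\dots,5^n-1\}^d$. It remains to perform a permutation of this lattice. By the factorisation, at the cost of a factor $2d-1$ in $T$, we may assume that it alters only one coordinate, say $x_2$. The coordinates $x_3,\dots,x_d$ then act as parameters. We suppress them, and multiply the velocity of Lemma \ref{lemSnake} by a cutoff in these variables.

Label the point $\delta(\xi,\sum_{l=1}^ny_l5^{l-1})$ by $\alpha=(\xi;y_1,\dots,y_n)$, where $y_l\in\{0,\dots,4\}$. For $0\leq j\leq n$ let
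\[
P_j(\alpha)=\delta\Big(5^j\xi+\sum_{l\leq j}y_l5^{j-l},\ \sum_{l>j}y_l5^{l-j-1}\Big)\in[0,5^j]\times[0,5^{-j}].
\]
The map $P_j$ is injective into $\delta\ZZ^2$, so the points $\Gamma_j(P_j(\alpha))$ are $c\delta$-separated by \eqref{eqSnake}. If $\alpha$ and $\alpha'$ differ at most in the digit $y_{j+1}$, then $|DP_j(\alpha)-P_{j+1}(\alpha')|\leq5\delta$. Hence
\begin{equation}\label{eqDigit}
\big|\Phi_j\big(\Gamma_j(P_j(\alpha))\big)-\Gamma_{j+1}(P_{j+1}(\alpha'))\big|\leq C\delta.
\end{equation}
Apply the factorisation again to write our permutation as $\pi_{2n}\circ\dots\circ\pi_1$, where $\pi_j$ and $\pi_{2n+1-j}$ alter only $y_j$. Run the velocity of Lemma \ref{lemSnake} forwards for time $n$, and then backwards for time $n$. At time $j\leq 2n$, place the point with initial label $\alpha$ at
\[
\Gamma_{j'}\big(P_{j'}(\pi_j\circ\dots\circ\pi_1(\alpha))\big),\qquad j'=\min(j,2n-j).
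\]
By \eqref{eqDigit}, and because the maps $\Phi_j^{-1}$ are uniformly Lipschitz, these positions satisfy the hypotheses of Lemma \ref{lemSteer}.
\end{proof}

\section{Cantor sets and a single singular point}\label{secCantor}

In this section we prove Theorem \ref{thmDim} and complete the proof of Theorem \ref{thmGauge}.

\subsection{A family of Cantor sets}

\begin{notation}
Put $\lambda=c_0/(2C_0)$. Given integers $N_k\geq3$, $k\geq1$, let $\Xi_k$ be the set of centres of the $N_k^d$ equal subcubes of $[-\frac12,\frac12]^d$. For a positive non-increasing sequence $s=(s_k)$ tending to zero, let
\[
\ell_k=\frac{\lambda^ks_k}{N_1\cdots N_{k-1}},\qquad K_s=\Big\{\sum_k\ell_k\xi_k:\xi_k\in\Xi_k\Big\},\qquad F_p(s)=\sum_k(\lambda^ks_k)^d(\log N_k)^p.
\]
Let $\mu_s$ be the law of $\sum_k\ell_k\xi_k$ when the $\xi_k$ are independent and uniformly distributed.
\end{notation}

Note that $\ell_{k+1}\leq\lambda\ell_k/N_k$, and that $\supp\mu_s=K_s$.

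\begin{proposition}\label{propCantor}
Suppose that $F_p(s)<\infty$ for some $p>d$. Then $\delta_0$ is taken to $\mu_s$ by a compactly supported divergence-free velocity that is $C^\infty$ except at $(0,0)$ and lies in $C([0,1];W^{1,p})$ for every such $p$. For $t>0$, the set $\supp\omega(t)$ is the image of $K_s$ under a diffeomorphism of $\RR^d$.
\end{proposition}

\begin{proof}
\emph{One move.} Let $s'$ be another such sequence, with $s_k/2\leq s_k'\leq s_k$ for all $k$ and $s'_k=s_k$ outside a finite set $I$. Let $\ell'_k$ be the corresponding lengths. For $k\in I$ apply Proposition \ref{propRoute} with $\ell=\ell_k$ and $\varepsilon=\ell_k/(2N_k)$. Since $C_0\ell_{k+1}\leq c_0\varepsilon$, we obtain a velocity $b_k$, supported in $B(0,C_0\ell_k)$, that carries $B(\ell_k\xi,C_0\ell_{k+1})$ to $B(\ell_k'\xi,C_0\ell_{k+1})$ for each $\xi\in\Xi_k$. It satisfies $|\nabla b_k|\leq C\log N_k$. For $k\notin I$ put $b_k=0$. Let $z_{k,\xi}(t)$ be the trajectory of $b_k$ starting from $\ell_k\xi$, and define
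\[
u(t,x)=\sum_{k\in I}\ \sum_{\xi_1,\dots,\xi_{k-1}}b_k\Big(t,\,x-\sum_{l<k}z_{l,\xi_l}(t)\Big).
\]
The carried balls of each generation are disjoint and stay inside those of the previous generation, on which all earlier terms are constant in $x$. Hence each curve $\sum_kz_{k,\xi_k}(t)$ is a trajectory of $u$, and $u$ takes $\mu_s$ to $\mu_{s'}$. For the same reason, at most one term has non-zero gradient at any point. Therefore
\begin{equation}\label{eqMove}
[u]_p^p\leq C_p\sum_{k\in I}(\lambda^ks_k)^d(\log N_k)^p.
\end{equation}

\emph{Truncating the sequence.} Write $s\wedge\delta=(\min(s_k,\delta))_k$. For $0<\delta'<\delta$, we pass from $s\wedge\delta$ to $s\wedge\delta'$ in finitely many moves, through the sequences
\[
s^{(i)}=\max\big(2^{-i}(s\wedge\delta),\,s\wedge\delta'\big),\qquad i\geq0.
\]
An entry changes in the $i$th move only if $s_k>\delta'$ and $s^{(i)}_k=2^{-i}\min(s_k,\delta)$. By \eqref{eqMove}, that move has $[u]_p^p\leq C_p2^{-id}F_p(s\wedge\delta)$. Give it a time proportional to $(i+1)^{-2}$. The result is a regular velocity on $[0,1]$, supported in $B(0,C\delta)$, with $[u]_p^p\leq C_pF_p(s\wedge\delta)$.

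\emph{Contraction to $0$.} Choose exponents $p_j$ with $F_{p_j}(s)<\infty$, such that every $p$ with $F_p(s)<\infty$ satisfies $p\leq p_j$ for large $j$. By dominated convergence there are $s_1=\delta_0>\delta_1>\dots\to0$ with $F_{p_j}(s\wedge\delta_j)\leq2^{-j}$ for $j\geq1$. Since $F_p$ increases with $p$, Lemma \ref{lemConcat} applies to the measures $\mu_{s\wedge\delta_j}$ for every admissible $p$.
\end{proof}

\subsection{Choice of the parameters}

\begin{proof}[Proof of Theorem \ref{thmGauge}]
Necessity was shown in Section \ref{secNec}. Assume \eqref{eqGauge} and put $\psi(r)=\varphi(r)/r^d$, so that $\psi(r)\to\infty$ as $r\to0$. Take $s_k=2^{-k}$ and $\theta=(\lambda/2)^d$. Let $N_k$ be the least integer $N\geq3$ with $\psi(1/N)\geq\theta^{-k}$. If $N_k>3$, then $\psi<\theta^{-k}$ on $[1/(N_k-1),1]$. Hence
\[
\sum_{k:\,N_k>3}\theta^k\log^p(N_k-1)\leq p\int_0^1\Big(\sum_{k:\,\theta^k<1/\psi(r)}\theta^k\Big)|\log r|^{p-1}\frac{\mathrm dr}r\leq2p\int_0^1\frac{|\log r|^{p-1}}{\psi(r)}\frac{\mathrm dr}r,
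\]
and so $F_p(s)<\infty$.

The cubes of side $\rho_k=\ell_k/N_k$ centred at the points $\sum_{l\leq k}\ell_l\xi_l$ do not overlap and cover $K_s$. The $\mu_s$-measure of each is $\theta^{-k}$ times its volume. Therefore
\begin{equation}\label{eqFrostman}
\mu_s(B(x,r))\leq C\theta^{-k}r^d\qquad\text{for }\rho_{k+1}\leq r<\rho_k.
\end{equation}
As $\rho_k\leq1/N_k$, the right-hand side is at most $C\varphi(r)$. The mass distribution principle gives $\cH^\varphi(K_s)>0$. This property is preserved by diffeomorphisms, so Proposition \ref{propCantor} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmDim}]
For $h=d$ take $s_k=2^{-k}$ and $N_k=3^k$. Then $\rho_k\leq3^{-k^2/2}$, so \eqref{eqFrostman} gives $\mu_s(B(x,r))=O(r^{d-\eta})$ for every $\eta>0$. Thus $\dim_HK_s=d$.

For $h<d$ take $N_k=N$ with $N^{1-d/h}<\lambda$, and choose $s$ so that $\ell_k=N^{-kd/h}$. Then $s$ decreases geometrically. The set $K_s$ is a strongly separated self-similar set with $N^d$ pieces of ratio $N^{-d/h}$, so $\dim_HK_s=h$.

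In both cases $F_p(s)<\infty$ for all $p$, and we apply Proposition \ref{propCantor}.
\end{proof}

\section{Cutting and pasting}\label{secCut}

Let $\cG$ be the set of time-one maps of tame velocities, identified up to null sets. Tame velocities can be concatenated and reversed, so $\cG$ is a group of measure-preserving maps, each equal to the identity outside a bounded set. It is invariant under conjugation by similarities. A \emph{permutation of cubes} will always act by a translation on each cube, and by the identity elsewhere. The aim of this section is the following.

\begin{proposition}\label{propPerm}
Every permutation of finitely many cubes of a grid belongs to $\cG$.
\end{proposition}

We begin by opening a cut, with no control over the surrounding fluid. Write $x=(x',x_d)$.

\begin{lemma}\label{lemCut}
Let $R>0$ and $A^\pm=\{|x'|\leq R,\ 0<\pm x_d\leq R\}$. For all sufficiently large $\ell$, some element of $\cG$ translates $A^+$ by $\ell e_d$ and $A^-$ by $-\ell e_d$.
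\end{lemma}

\begin{proof}
We may take $R=1$.

\emph{Pinching the common face.} Choose a smooth compactly supported $\theta:[0,\infty)\to[0,1]$ with $\theta=1$ on $[0,1]$ and $s\theta'(s)\geq-\frac12$. Put $a(y')=\theta(|y'|)y'$ and $b(s)=\theta(|s|)s$, so that $\nabla\cdot a\geq-\frac12$. The field
\[
V(y)=\big(-b'(y_d)\,a(y'),\ b(y_d)\,\nabla\cdot a(y')\big)
\]
is divergence free and is supported in some ball $B(0,R_0)$ with $R_0\geq2$. Consider the velocity $e^{-\tau}V(e^\tau x)$ for $0\leq\tau<\infty$. Along its trajectories, $y=e^\tau x$ solves $\dot y=y+V(y)$. In particular $\dot y_d/y_d\geq\frac12$ whenever $y_d\neq0$.

While $y\in A^\pm$ we have $\dot y'=0$. So a point of $A^\pm$ reaches the set $\{|y'|\leq1,\ y_d=\pm1\}$. After a further time $2\log R_0$ it satisfies $\pm y_d\geq R_0$ and $|y|\leq C$, and from then on $x$ is constant. Thus, for some $\kappa\in(0,1)$, the limiting map $\Psi$ sends $A^\pm$ into the truncated cone
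\[
\Sigma^\pm=\{x:\ 0<|x|<R_0,\ \pm x_d\geq\kappa|x|\}.
\]
Reparametrise by a smooth non-decreasing $\tau(t)$ that vanishes near $t=0$ and equals $1/(1-t)$ near $t=1$. The $L^q$ norm of the gradient becomes $\tau'e^{-\tau d/q}\|\nabla V\|_{L^q}$, which tends to zero as $t\to1$. The velocity is therefore tame, with $(1,0)$ as its only singular point, and $\Psi\in\cG$.

\emph{Separating the cones.} Fix $\ell>R_0$. Let $\eta(t)$ be smooth and non-decreasing, equal to $e^{-1/t}$ near $t=0$ and to $\ell$ near $t=1$. Let $\beta$ be smooth with $\beta(s)=\pm1$ for $\pm s\geq\kappa/2$, and let $\zeta\in C_c^\infty$ equal $1$ on $B(0,3\ell)$. Define
\[
u=\eta'\,\cC_\chi e_d,\qquad\chi(t,x)=\zeta(x)\,\beta\Big(\frac{x_d}{\sqrt{|x|^2+\eta^2}}\Big).
\]
If $x\in\Sigma^\pm\pm\eta e_d$, then $\pm x_d/\sqrt{|x|^2+\eta^2}\geq\kappa/\sqrt2$, so $u(t,x)=\pm\eta'e_d$. Hence $u$ translates $\Sigma^\pm$ by $\pm\ell e_d$. It is smooth except at $(0,0)$. With constants depending on $\ell$, we have $|\nabla u|\leq C\eta'/(|x|+\eta)$. So for $q>d$,
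\[
\|\nabla u(t)\|_{L^q}\leq C_q\,\eta'\eta^{d/q-1}\to0\quad\text{as }t\to0,
\]
and $u$ is tame.

\emph{Restoring the shapes.} Finally apply copies of $\Psi^{-1}$ centred at $\ell e_d$ and at $-\ell e_d$. They are supported in the disjoint balls $B(\pm\ell e_d,R_0)$.
\end{proof}

We remove the disturbance of the surrounding fluid by a commutator argument, of the kind familiar from the study of homeomorphism groups.

\begin{proof}[Proof of Proposition \ref{propPerm}]
Work with the unit grid. We first claim that any injection from a finite family of grid cubes into the grid, acting by translations, is the restriction of an element of $\cG$. Indeed, apply Lemma \ref{lemCut} repeatedly along grid hyperplanes, with $R$ large and $\ell$ a large integer. Each cut separates the cubes on its two sides and decreases no distance between cubes. So we can move the cubes of the family as far apart as we wish, and likewise those of its image. Proposition \ref{propRoute} joins the two separated configurations, which proves the claim.

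Let $P_1,P_2,P_3$ be distinct cubes with union $W$. Choose $g,h\in\cG$ that act on $W$ as the transpositions $(P_1\,P_2)$ and $(P_2\,P_3)$. Let $Z$ be a finite union of other cubes such that $g$ and $h$ are the identity outside $W\cup Z$. Both maps preserve $Z$. Choose $f\in\cG$ that is the identity on $W$ and translates $Z$ to a set $Z'$ disjoint from $W\cup Z$. Then $h'=fhf^{-1}$ agrees with $h$ on $W$, preserves $Z'$, and is the identity elsewhere. The commutator of $g$ and $h'$ is therefore a $3$-cycle on $W$ and the identity outside $W$.

So $\cG$ contains all even permutations of cubes, in every grid. Any permutation becomes even when each cube is divided into $2^d$ equal parts.
\end{proof}

\section{Flowing a general set to \texorpdfstring{$0$}{0}}\label{secGeneral}

\subsection{Notation and scales}

\begin{notation}
Fix an integer $m\geq\sqrt d/c_0$. By Proposition \ref{propPerm}, fix a tame velocity $u_*$ whose time-one map exchanges the unit cubes centred at $0$ and $me_1$. Choose $R\geq2$ such that $u_*$ is supported in $B(0,Rm)$. Let $m'$ be a power of $5$ with $c_1m'\geq4RC_0$. Finally, let $M$ be a large integer depending only on $d$, and put
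\[
r_0=1,\qquad r_k=5^{-M^k}\quad(k\geq1).
\]
Let $\cQ_k$ be the family of open cubes of the grid $r_k\ZZ^d$, and let $Q_0=(0,1)^d$.
\end{notation}

\begin{definition}
Let $k\geq1$. A \emph{container of level $k$} is a cube of $\cQ_{k-1}$ contained in $Q_0$. If $k\geq4$, we also require its centre to be at distance more than $r_{k-1}^{1/2}$ from the boundaries of the cubes of $\cQ_{k-2}$.

A \emph{permutation of level $k$} is a map $\pi$ that permutes the cubes of $\cQ_{k+1}$ within each such container, and is the identity elsewhere. A container is \emph{active} if $\pi$ is not the identity on it, and $\vol(\pi)$ is the total volume of the active containers.

We call $\pi$ \emph{simple} if it is an involution, the centres of the cubes it moves in any one container are $mr_{k+1}$-separated, and the centres of the active containers are congruent modulo $m'r_{k-1}\ZZ^d$.
\end{definition}

\subsection{Acting on many scales at once}

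In this subsection $\cK=\{k_1,k_1+3,\dots,k_n\}$ is a finite progression of step $3$, with $k_1\in\{1,2,3\}$.

\begin{lemma}\label{lemParallel}
For $k\in\cK$ let $\sigma_k$ be a simple permutation of level $k$. Then $\sigma_{k_1}\circ\dots\circ\sigma_{k_n}$ is the time-one map of a tame velocity $u$, supported in $B(0,C)$, such that for all $p\in[1,\infty)$
\begin{equation}\label{eqParallel}
[u]_p^p\leq C_p\sum_{k\in\cK}M^{kp}\vol(\sigma_k).
\end{equation}
\end{lemma}

The velocity has three phases. A regular velocity $w$ brings together the cubes that are to be exchanged, on all levels at once. Next these nearby cubes are exchanged, one level at a time, which is cheap. Finally the reverse of a second regular velocity $w'$ undoes the distortion caused by $w$.

\begin{proof}
Until the last step, the constants $C$ do not depend on $M$.

\emph{Step 1: a single container.} Let $Q$ be an active container of level $k$. Take its centre as the origin, and put $r=r_{k+1}$. Let $(a_l,a_l')$ be the centres of the pairs of cubes exchanged in $Q$. Assign to them the targets
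\[
y_l=3Ra_l,\qquad y_l'=y_l+mre_1.
\]
The targets are $mr$-separated. For large $M$ they lie in the cube of side $4Rr_{k-1}$ centred at the origin. By Proposition \ref{propRoute}, there is a regular velocity $b_Q$ that carries each of these cubes to its target, with
\[
\supp b_Q(t)\subset B(0,c_1m'r_{k-1}),\qquad|\nabla b_Q|\leq CM^{k+1}.
\]
The balls $B(y_l,Rmr)$ are disjoint and also lie in $B(0,c_1m'r_{k-1})$.

\emph{Step 2: the inductive statement.} We add the levels in increasing order. After level $k$, let $\Pi=\sigma_{k_1}\circ\dots\circ\sigma_k$, and call the cubes of $\cQ_{k+1}$ the \emph{pieces}. We shall have regular velocities $w,w'$ on $[0,1]$ with trajectory maps $X,X'$, and a map $S=S_{k_1}\circ\dots\circ S_k$, such that:
\begin{itemize}
\item[(a)] $|\nabla w|\leq C_2M^{k+1}$, where $C_2\geq1$ depends only on $d$;
\item[(b)] for each piece $P$ there is a path $\tau_P$ with $X_t'(\Pi x)=X_t(x)+\tau_P(t)$ for all $x\in P$;
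\item[(c)] $X_1'\circ\Pi=S\circ X_1$ almost everywhere.
\end{itemize}
Before the first level we take $w=w'=0$ and $\Pi=S=\mathrm{Id}$, with $\RR^d$ as the only piece.

\emph{Step 3: adding level $k$.} Let $w,w',\Pi,S$ and the pieces be those of the preceding level, and put $\rho=m'r_{k-1}$. If $k=k_1$, then for each active container $Q$ let $z_Q$ be the constant path at its centre, and let $f_Q=0$. Otherwise apply Corollary \ref{corFloat} to $w$ and the centres of the active containers, with $L=C_2M^{k-2}$, to obtain $z_Q$ and $f_Q$. In both cases put
\[
g_Q(t,x)=f_Q(t,x)+b_Q(t,x-z_Q(t)).
\]
These fields are supported in the disjoint balls $B_Q(t)=B(z_Q(t),2c_1\rho)$.

Let $P_Q$ be the piece containing $Q$. If $M$ is large, then for all $k\geq4$
\[
Ce^{2L}\rho=Cm'e^{2C_2M^{k-2}}5^{-M^{k-1}}\leq r_{k-1}^{1/2}.
\]
For $k\geq4$ the pieces are the cubes of $\cQ_{k-2}$. So \eqref{eqDrift} and the definition of a container give
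\begin{equation}\label{eqInside}
B_Q(t)\subset X_t(P_Q),
\end{equation}
and this is trivial for $k=k_1$. Define
\[
\tilde w=w+\sum_Qg_Q,\qquad\tilde w'(t,x)=w'(t,x)+\sum_Qg_Q\big(t,x-\tau_{P_Q}(t)\big),
\]
with trajectory maps $\tilde X,\tilde X'$. We have $|\nabla g_Q|\leq C_3(C_2M^{k-2}+M^{k+1})$ for some $C_3=C_3(d)\geq1$. If $C_2=2C_3$ and $M^3\geq2(1+C_3)$, then (a) holds for $\tilde w$, and $|\nabla g_Q|\leq C_2M^{k+1}$.

Let $P$ be a piece of the preceding level. By \eqref{eqInside}, $\tilde w=w$ near the boundary of $X_t(P)$, so $\tilde X_t(P)=X_t(P)$. Differentiating (b) gives
\[
w'(t,y+\tau_P)=w(t,y)+\dot\tau_P\qquad\text{for }y\in X_t(P).
\]
The same identity holds for $\tilde w'$ and $\tilde w$, because the term added to $w'$ for $Q$ is supported in $X_t'(\Pi P_Q)$, and the sets $X'_t(\Pi P)$ are disjoint. By uniqueness of trajectories,
\begin{equation}\label{eqTransplant}
\tilde X_t'(\Pi x)=\tilde X_t(x)+\tau_P(t)\qquad\text{for }x\in P.
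\end{equation}
By (b) and (c), $S$ is the translation by $\tau_P(1)$ on $X_1(P)=\tilde X_1(P)$. Hence $\tilde X_1'\circ\Pi=S\circ\tilde X_1$ almost everywhere.

On $B(z_Q(t),c_1\rho)$ we have $\tilde w=\dot z_Q+b_Q(t,\cdot-z_Q)$. So $\tilde w$ carries every cube moved by $\sigma_k$. It follows that $\tilde X_t(\sigma_kx)-\tilde X_t(x)$ is independent of $x$ on each cube of $\cQ_{k+1}$; it is zero on the cubes that are not moved. Since $\sigma_k$ preserves $P$, we may replace $x$ by $\sigma_kx$ in \eqref{eqTransplant}. This proves (b) for $\Pi\circ\sigma_k$ and the new pieces. Property (c) holds with
\[
S_k=\tilde X_1\circ\sigma_k\circ\tilde X_1^{-1}.
\]
This map exchanges the cubes of side $r_{k+1}$ centred at $z_Q(1)+y_l$ and $z_Q(1)+y_l'$, and is the identity elsewhere.

\emph{Step 4: the cost.} After the last level, (c) gives
\[
\sigma_{k_1}\circ\dots\circ\sigma_{k_n}=(X_1')^{-1}\circ S_{k_1}\circ\dots\circ S_{k_n}\circ X_1.
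\]
At each time, the terms added to $w$ at level $k$ are supported on a set $U_k(t)$ of measure at most $C\vol(\sigma_k)$. A sum of distinct powers of $M$ is at most twice its largest term. Therefore
\[
|\nabla w|^p\leq\Big(C_2\sum_kM^{k+1}\mathbf 1_{U_k(t)}\Big)^p\leq C_p\sum_kM^{kp}\mathbf 1_{U_k(t)}.
\]
So $w$ satisfies \eqref{eqParallel}, and so does $w'$ for the same reason.

By Step 1, $S_k$ is the time-one map of a sum of disjointly supported copies of $u_*$, scaled by $r_{k+1}$. This sum has $[\,\cdot\,]_p^p\leq C_p\vol(\sigma_k)$. Run it in time $2^{-k}/3$, and run each of $w$ and the reverse of $w'$ in time $1/3$. Since $M\geq2$, the concatenation satisfies \eqref{eqParallel}.

The terms of the first level are supported in a fixed ball containing $Q_0$. All later terms are supported in $X_t(Q_0)$ or $X_t'(Q_0)$, and hence, by induction, in the same ball.
\end{proof}

\begin{proposition}\label{propParallel}
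For $k\in\cK$ let $\pi_k$ be an involution of level $k$ that displaces each cube it moves by at least $mr_{k+1}$. Then the conclusion of Lemma \ref{lemParallel} holds with $\pi_k$ in place of $\sigma_k$.
\end{proposition}

\begin{proof}
Call two transpositions of $\pi_k$ adjacent if they involve cubes whose centres are less than $mr_{k+1}$ apart. This graph has bounded degree, so it has a proper colouring with boundedly many colours. Split each colour class according to the class of the container modulo $m'r_{k-1}\ZZ^d$. This gives $\pi_k=\sigma_k^1\cdots\sigma_k^J$, where $J$ depends only on $d$, each $\sigma_k^j$ is simple, and $\vol(\sigma_k^j)\leq\vol(\pi_k)$.

We claim that $\pi_{k_1}\cdots\pi_{k_n}=\Pi^1\cdots\Pi^J$, where each $\Pi^j$ is a product as in Lemma \ref{lemParallel} whose factor of level $k$ has volume at most $\vol(\pi_k)$. Suppose this holds for the levels before $k$. Put $\Theta_j=\Pi^{j+1}\cdots\Pi^J$ and $\tilde\sigma^j=\Theta_j\sigma_k^j\Theta_j^{-1}$. The product telescopes:
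\[
(\Pi^1\tilde\sigma^1)\cdots(\Pi^J\tilde\sigma^J)=\Pi^1\cdots\Pi^J\pi_k.
\]
The map $\Theta_j$ permutes the cubes of $\cQ_{k-2}$ in $Q_0$, and $r_{k-2}$ is a multiple of $m'r_{k-1}$ when $M$ is large. So $\tilde\sigma^j$ is simple of level $k$, with the same volume as $\sigma_k^j$. This proves the claim. Now apply Lemma \ref{lemParallel} $J$ times.
\end{proof}

\subsection{Sorting the occupied cubes}

\begin{notation}
A probability measure $\nu$ on $Q_0$ is \emph{generic} if it gives no mass to the hyperplanes $\{x_i=l5^{-n}\}$, $l,n\in\ZZ$. A cube is \emph{occupied} if it has positive $\nu$-measure. Let $v_k(\nu)$ be the total volume of the occupied cubes of $\cQ_k$, and put
\[
\cE_p(\nu)=\sum_{k\geq1}M^{kp}v_k(\nu).
\]
Let $\varepsilon_k$ be $2r_k/r_{k-1}$ plus the total volume of those cubes of $\cQ_{k-1}$ in $Q_0$ that are not containers of level $k$.
\end{notation}

Clearly $v_{k+1}\leq v_k\leq v_0=1$. A point $x$ in an occupied cube of $\cQ_k$, $k\geq1$, satisfies $M^k\leq\log_5(\sqrt d/\dist(x,\supp\nu))$. Summing a geometric series gives
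\begin{equation}\label{eqEnergy}
\cE_p(\nu)\leq2\int_{Q_0}\Big(\log_5\frac{\sqrt d}{\dist(x,\supp\nu)}\Big)^p\dd x.
\end{equation}
The second term in $\varepsilon_k$ vanishes for $k\leq3$, and is at most $4d\,r_{k-1}^{1/2}/r_{k-2}$ for $k\geq4$. Hence, for large $M$, the numbers
\[
A_p=\frac18+5^d\sum_{k\geq1}M^{kp}(\varepsilon_k+\varepsilon_{k+1})
\]
are finite for all $p$, and $A_1\leq1/4$. We now fix $M\geq2\cdot5^d$ large enough for this and for the earlier requirements.

\begin{lemma}\label{lemSort}
Let $\nu$ be generic and $n\geq3$. There is a permutation $\Pi$ of the cubes of $\cQ_{n+1}$ in $Q_0$ such that $\nu'=\Pi\#\nu$ satisfies
\[
v_k(\nu')\leq v_{k+1}(\nu)+\varepsilon_k+\varepsilon_{k+1}\quad(1\leq k\leq n),\qquad v_k(\nu')=v_k(\nu)\quad(k>n).
\]
It is the time-one map of a tame velocity $u$, supported in $B(0,C)$, with $[u]_p^p\leq C_p(1+\cE_p(\nu))$ for all $p\in[1,\infty)$.
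\end{lemma}

\begin{proof}
Given a generic measure, define an involution $\pi_k$ of level $k$ as follows. Slice each container into layers of thickness $r_k$ orthogonal to $e_1$. Let $j$ be the least number of layers whose volume is at least that of the occupied cubes of $\cQ_{k+1}$ in this container. Exchange the occupied cubes of $\cQ_{k+1}$ lying beyond the first $j+1$ layers with distinct unoccupied cubes in the first $j$ layers. There are enough of these, by the choice of $j$.

Each cube that moves is displaced by at least $r_k\geq mr_{k+1}$, and $\vol(\pi_k)\leq v_{k-1}$. After the exchange, the mass of the container lies in its first $j+1$ layers. So the new value of $v_k$ is at most $v_{k+1}+\varepsilon_k$.

A permutation of level $k$ does not change $v_l$ for $l\neq k$. Also, permutations of levels $k+3,k+6,\dots$ do not change which cubes of $\cQ_{k+1}$ are occupied. Hence $\pi_{k_1}\circ\dots\circ\pi_{k_n}$ has the effect just described on every $v_k$ with $k\in\cK$, and leaves the others unchanged.

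Perform three such rounds, one for each residue class modulo $3$ in $\{1,\dots,n\}$, defining the $\pi_k$ from the current measure each time. Each $v_k$ changes in at most one round, so it never exceeds $v_k(\nu)+\varepsilon_k$. This gives the stated bound on $v_k(\nu')$. Together with Proposition \ref{propParallel}, it also gives the bound on $[u]_p$.
\end{proof}

\subsection{A contraction to \texorpdfstring{$0$}{0}}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Necessity and the lower bound were proved in Section \ref{secNec}. Assume that $\Lambda_p(K)<\infty$.

Any translation of $K$ by a vector $z$ is produced by the smooth velocity $\cC_\chi z$, where $\chi$ is a cutoff at a large radius $\rho$. Its cost is $O(\rho^{d/p-1})$, which can be made as small as we wish. This settles the case where $K$ is a point. Otherwise we may assume by scaling that $\diam K=1/2$, so that $\Lambda_p(K)\geq1/C_p$. We first translate $\mu$ to a generic measure $\nu_0$ on $Q_0$; the translation is specified in Step 3. By \eqref{eqEnergy},
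\begin{equation}\label{eqStart}
1+\cE_p(\nu_0)^{1/p}\leq C_p\Lambda_p(K).
\end{equation}
Call $q>d$ \emph{admissible} if $\Lambda_q(K)<\infty$. Then $\cE_q(\nu_0)<\infty$, again by \eqref{eqEnergy}. Choose admissible exponents $p=p_0\leq p_1\leq\cdots$ such that every admissible $q$ is at most $p_j$ for large $j$.

\emph{Step 1: the iteration.} We define generic measures $\nu_j$ and scales $\varrho_j$, with $\varrho_0=1$. Given $\nu_j$, choose $n\geq3$ such that
\[
\sum_{k>n}M^{kp_j}v_k(\nu_j)\leq5^{-d}/8,
\]
and let $\nu_j'$ be the measure given by Lemma \ref{lemSort}. If $v_1(\nu_j')>5^{-d}$, put $\nu_{j+1}=\nu_j'$ and $\varrho_{j+1}=\varrho_j$. Otherwise, permute the cubes of $\cQ_1$ in $Q_0$ so that the occupied ones lie in $(0,\frac15)^d$. Let $\nu_{j+1}$ be the image of the resulting measure under $x\mapsto5x$, and put $\varrho_{j+1}=\varrho_j/5$. There are only finitely many such permutations, so by Proposition \ref{propPerm} they are realised by tame velocities supported in $B(0,C)$ with $[\,\cdot\,]_q\leq C_q$.

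Let $\mu_j$ be the image of $\nu_j$ under $x\mapsto\varrho_jx$. Scaling the velocities used above by $\varrho_j$, we obtain a tame velocity $u_j$ supported in $B(0,C\varrho_j)$. Its time-one map is a permutation of cubes that pushes $\mu_j$ to $\mu_{j+1}$, and
\begin{equation}\label{eqStage}
[u_j]_q\leq C_q\,\varrho_j^{d/q}\big(1+\cE_q(\nu_j)\big)^{1/q}.
\end{equation}

\emph{Step 2: estimates.} In both cases $v_k(\nu_{j+1})\leq5^dv_k(\nu_j')$. Sorting changes only finitely many $v_k$, so $\cE_q(\nu_j)$ is finite for all $j$ and all admissible $q$. In particular $n$ can always be chosen. For $1\leq q\leq p_j$, Lemma \ref{lemSort} gives
\begin{equation}\label{eqRecursion}
\cE_q(\nu_{j+1})\leq5^d\cE_q(\nu_j')\leq5^dM^{-q}\cE_q(\nu_j)+A_q\leq\tfrac12\cE_q(\nu_j)+A_q.
\end{equation}
So $\cE_q(\nu_j)$ is bounded in $j$ for every admissible $q$, and
\[
\cE_q(\nu_j)\leq2^{-j}\cE_q(\nu_0)+2A_q\qquad\text{for }1\leq q\leq p.
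\]
Let $j_0=\lceil\log_2(2+2\cE_1(\nu_0))\rceil$. For $j\geq j_0$ we have $\cE_1(\nu_j)\leq1$. Then \eqref{eqRecursion} gives $5^d\cE_1(\nu_j')\leq1$, so $v_1(\nu_j')\leq5^{-d}$. Hence the scale shrinks at every such stage, and $\varrho_j\leq5^{-(j-j_0)_+}$.

By \eqref{eqStage}, $[u_j]_q$ decays exponentially for every admissible $q$. Since $\cE_1\leq\cE_p$, we also obtain from \eqref{eqStart} that
\begin{equation}\label{eqTotal}
\sum_j[u_j]_p\leq C_p\big(1+j_0+\cE_p(\nu_0)^{1/p}\big)\leq C_p\Lambda_p(K).
\end{equation}

\emph{Step 3: avoiding the exceptional trajectories.} Time-one maps have so far been identified only up to Lebesgue null sets, whereas $\mu$ is singular. Each $u_j$ is built from the scale $\varrho_j$ and a finite list of permutations of cubes. Fix in advance one velocity for each possible list. Then there are only countably many possible finite sequences $(u_0,\dots,u_j)$, and this collection does not depend on $\mu$.

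Let $\mathcal N$ be the union of the hyperplanes $\{x_i=l5^{-n}\}$ and of the sets $\RR^d\setminus\Omega_u$, where $u$ runs over the concatenations of these sequences. It is a Borel null set. By Fubini's theorem, $\mu(\mathcal N-z)=0$ for almost every $z$. Choose such a $z$ with $K+z\subset Q_0$, and let $\nu_0$ be the translate of $\mu$ by $z$.

Then $\nu_0$ is generic, and $\nu_0(\Omega_u)=1$ for each finite concatenation $u$. Off $\mathcal N$, the time-one map of $u$ equals the intended permutation of cubes, since both are continuous near such a point and they agree almost everywhere. So $u_j$ takes $\mu_j$ to $\mu_{j+1}$.

Apply Lemma \ref{lemConcat} to the initial translation followed by $u_0,u_1,\dots$. The resulting velocity takes $\delta_0$ to $\mu$ and has properties 1 and 2. Property 3 holds because only finitely many stages occur in $[t,1]$ when $t>0$. The upper bound in \eqref{eqCost} follows from \eqref{eqTotal}.
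\end{proof}

\appendix
\section{Appendix: the range \texorpdfstring{$p\leq d$}{p <= d}}

The following variant of the construction in \cite{Ku} uses a logarithmic cutoff. It shows that the obstruction in Theorem \ref{thmMain} is specific to $p>d$.

\begin{proposition}
For every compactly supported probability measure $\mu$, some continuous, compactly supported, divergence-free $u\in C([0,1];W^{1,d})$ takes $\delta_0$ to $\mu$.
\end{proposition}

\begin{proof}
By scaling, assume that $\supp\mu\subset Q=(-\frac12,\frac12)^d$. Let $a_i$ be the centres of the $2^d$ dyadic subcubes of $Q$. The construction for Theorem \ref{thmMain}, applied to the uniform measure on these points, gives a velocity $v$ that vanishes at $t=0,1$ and has a trajectory from $0$ to each $a_i$.

For small $\delta$, first apply $\delta v(t,x/\delta)$, for which $[\,\cdot\,]_d=O(\delta)$. Then move the points $\delta a_i$ to $a_i$ along smooth straight paths $z_i(t)$, using the fields $\cC_\chi\dot z_i$ centred at $z_i(t)$. Here $\chi(x)=\theta(\log|x|/\log\delta)$, with $\theta$ smooth, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. These fields are uniformly bounded and have disjoint supports. Their gradients vanish outside the annuli $\delta^3\leq|x-z_i|\leq\delta^2$, where they are at most $C/(|x-z_i||\log\delta|)$. Hence $[\,\cdot\,]_d^d\leq C|\log\delta|^{1-d}$.

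So for each $j\geq0$ there is a velocity $v^{(j)}$ supported in $Q$, with $|v^{(j)}|\leq C$ and $[v^{(j)}]_d\leq2^{-j}$, that has a trajectory from $0$ to each $a_i$. Let $u_j$ consist of a scaled copy of $v^{(j)}$ in every dyadic subcube of $Q$ of side $2^{-j}$. Then $|u_j|\leq C2^{-j}$ and $[u_j]_d\leq2^{-j}$.

Let $\mu_j$ place the $\mu$-mass of each such half-open cube at its centre. Splitting each atom among the trajectories above shows that $u_j$ takes $\mu_j$ to $\mu_{j+1}$. Since $\mu_0=\delta_0$ and $\mu_j\to\mu$, it remains to run the $u_j$ on consecutive intervals of lengths $1/((j+1)(j+2))$.
\end{proof}

\end{document}
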